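\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem*{Th}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Prop}{Proposition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{On collapsing groups without semigroup identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question that goes back to the work of Semple and Shalev
of 1993 by constructing a collapsing group which satisfies no
nontrivial semigroup identity. The group is 2-generated and
torsion-free, and any two of its elements satisfy one of finitely
many fixed semigroup relations (hence, none of its ultrapowers
contains a free noncyclic subsemigroup).
\end{abstract}
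\maketitle

\section{Introduction}

A word is called {\em positive} if no inverse letters occur in it. A
nontrivial {\em semigroup relation} is an equality $U=V$ of two
distinct positive words. It is a {\em semigroup identity}, or a {\em
positive law}, of a group $G$ if it holds for all values of the
variables in $G$.

A group $G$ is called {\em collapsing} if there is an $N$ such that
$|X^N|<N^N$ for every $N$-element subset $X$ of $G$. This is a
uniform version of the absence of free noncyclic subsemigroups. Every
group with a nontrivial semigroup identity is collapsing.

In the classical classes of groups these conditions lead to
nilpotency. Nilpotent groups satisfy semigroup identities by a
theorem of Mal'tsev \cite{M53}. Conversely, a finitely generated
solvable group without free noncyclic subsemigroups is virtually
nilpotent \cite{R74}, \cite{LMR95}. Semple and Shalev \cite{SS93},
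who introduced collapsing groups, obtained the same conclusion for
finitely generated residually finite collapsing groups. Shalev
\cite{S93} proved that every residually finite collapsing group has a
nontrivial semigroup identity.

These results raise the following problem (see \cite{S93},
\cite{M00}, \cite{BM04}): Does every collapsing group satisfy a
nontrivial semigroup identity? In model theory it appears as a
question of Boffa \cite{B97}: If a group satisfies a finite
disjunction of nontrivial semigroup relations, does it satisfy a
single one? Another form of the problem is discussed by Macedo\'nska
\cite{M07}: Is every group without semigroup identities {\em
positively discriminating}, that is, can any finitely many nontrivial
semigroup relations be violated in it simultaneously?

The answer is affirmative for all locally graded groups \cite{BM04}.
The analogous statement for group identities is true in every group.
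Indeed, if every pair of elements satisfies one of the relations
$w_1=1, \dots, w_l=1$, then the iterated commutator of
$z_1w_1z_1^{-1}, \dots, z_lw_lz_l^{-1}$ is an identity.

Two other problems on semigroup identities have been settled by
Ol'shanskii's method of graded diagrams. Ol'shanskii and Storozhev
\cite{OS96} found a finitely generated group with a semigroup
identity which is not (locally nilpotent)-by-periodic. Ivanov and
Storozhev \cite{IS05} answered questions of Bergman \cite{B81} by
showing that a cancellative semigroup with an identity can have free
noncyclic subgroups in its group of fractions.

In this paper, we solve the problem on collapsing groups in the
negative. Here identities cannot be excluded by means of a free
subgroup or subsemigroup, since a collapsing group has neither.
Instead, we encode all possible identities in two infinite positive
words and keep these words apart in a sequence of hyperbolic groups.
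It turns out that this costs at most one defining relation at each
step, and that this relation can be spared.

Let $n\gg k\gg 1$ be integers. Put
$$
n_j=n+kj^2-\sum_{l=1}^{k}l^2 \quad (1\le j\le k), \qquad
n_j=n+kj^2-\sum_{l=k+1}^{2k}l^2 \quad (k<j\le 2k),
$$
and consider the positive words
\begin{equation}\label{uv}
u(x,y)=x^{n_1}y\,x^{n_2}y\cdots x^{n_k}y, \qquad
v(x,y)=yx^{n_{k+1}}\,yx^{n_{k+2}}\cdots yx^{n_{2k}} .
\end{equation}
Each of them has $kn$ occurrences of $x$ and $k$ occurrences of $y$.
Hence, the word
$$
w(x,y)=u(x,y)v(x,y)^{-1}
$$
lies in the commutator subgroup of the free group. We prove the
following.

\begin{Th}
There are positive integers $k,n,m_0$ and a torsion-free group
$\GG=\la a,b\ra$ with the following properties.
\begin{enumerate}
\item[(a)] For all $x,y\in\GG$, at least one of the relations
$$
u(x^m,y)=v(x^m,y), \quad u(y^m,x)=v(y^m,x), \quad
u((xy)^m,x)=v((xy)^m,x),
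$$
where $1\le m\le m_0$ and $u,v$ are given by \eqref{uv}, holds.
\item[(b)] No nontrivial semigroup identity holds in $\GG$, or even
in the subsemigroup generated by $a$ and $b$.
\end{enumerate}
\end{Th}

\begin{Cor}
The group $\GG$ is collapsing and is not positively discriminating.
No ultrapower of $\GG$ contains a free noncyclic subsemigroup, but a
Cartesian power of $\GG$ contains one.
\end{Cor}

The words \eqref{uv} are modelled on those of \cite{OS96}, and the
idea of imposing only a part of the values of a word is taken from
\cite{IS05}. We do not use graded diagrams, however. The freedom in
the choice of $m$ allows us to give almost the same length to all
relators of one step and to make the relators of the next step much
longer. Therefore, ordinary small cancellation over hyperbolic groups
\cite{O93}, \cite{OOS09} is enough. The idea of carrying bounds for
stable lengths and for overlaps of axes through a sequence of
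quotients comes from the work of Delzant and Gromov \cite{DG08} and
Coulon \cite{C14} on Burnside groups.

\section{Inductive Construction}

Let $H=\la a,b\ra$ be a torsion-free group whose Cayley graph
$\Gamma$ is $\delta$-hyperbolic, $\delta\ge1$. Denote the metric of
$\Gamma$ by $d$ and, for $g,x,y\in H$, put
$$
|g|=d(1,g), \qquad \|g\|=\lim_{j\to\infty}|g^j|/j, \qquad
s(x,y)=\min_{z\in H}\max\bigl(d(z,xz),d(z,yz)\bigr).
$$
The Gromov product at $z$ is written $(\cdot\,|\,\cdot)_z$. All
constants implied by $O(\cdot)$ are absolute, and $\kappa$ is a
sufficiently large absolute constant.

The {\em overlap} of two geodesics is the diameter of the
intersection of their $10\delta$-neighborhoods. Geodesics with
overlap $l$ have $O(\delta)$-close subsegments of length
$l-O(\delta)$. Conversely, if they have subsegments of length at
least $l$ with $\theta$-close ends, then their overlap is at least
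$l-O(\theta+\delta)$. Such consequences of the thinness of
quadrangles will be used without reference. We also need the
following standard facts (see \cite{CDP90}, \cite{C14}, and, for
(H4), \cite{BF21}).

\begin{enumerate}
\item[(H1)] If $g\ne1$, then $\|g\|>0$ and $g$ lies in a unique
maximal cyclic subgroup $E(g)$. This subgroup is the centralizer of
$g$, and $E(g)\cap fE(g)f^{-1}=1$ for $f\notin E(g)$. An {\em axis}
of $g$ is a geodesic line joining the fixed points of $g$ at
infinity. Any two axes of $g$ are $O(\delta)$-close, and $g$ shifts
an axis along itself by $\|g\|$ with an error $O(\delta)$.

\item[(H2)] Every vertex $z$ is within $\frac12d(z,gz)+1$ of a vertex
which $g$ moves by at most $\|g\|+O(\delta)$. If
$\|g\|\ge\kappa\delta$, then $z$ is within $d(z,gz)+O(\delta)$ of an
axis of $g$.

\item[(H3)] Let $\theta\ge\delta$, $l\ge 1$, and let vertices $z_j$,
$j\in\mathbb Z$, satisfy
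$$
(z_{j-1}|z_{j+1})_{z_j}\le\theta, \qquad
d(z_j,z_{j+1})\ge\kappa\theta, \qquad gz_j=z_{j+l} .
$$
Then an axis of $g$ passes, in order, within $O(\theta)$ of all
$z_j$, and $\|g\|=\sum_{j=1}^{l}d(z_{j-1},z_j)+O(l\theta)$.

\item[(H4)] $s(x,y)\le\max(\|x\|,\|y\|,\|xy\|)+O(\delta)$.
\end{enumerate}

Our parameters are integers
$$
\kappa\ll B\ll C\ll\lambda^{-1}\ll K\ll D\ll k\ll n ,
$$
each of which is chosen sufficiently large in terms of the preceding
ones. We put $c=\lambda/1000$, $M=2\kappa knD$ and $\delta_i=M^i$.

Enumerate all pairs $(U_j,V_j)$, $j\ge1$, of positive words in $x,y$
of equal length such that $U_j$ begins with $x$ and $V_j$ begins with
$y$. Define positive words in $a,b$ by
\begin{equation}\label{ab}
a_0=a,\quad b_0=b,\qquad a_j=U_j(a_{j-1},b_{j-1}),\quad
b_j=V_j(a_{j-1},b_{j-1}).
\end{equation}
The words $a_j$ are prefixes of an infinite positive word $\alpha$,
and the words $b_j$ are prefixes of an infinite positive word
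$\beta$. We regard $\alpha$, $\beta$ as rays starting at $1$ and
denote their prefixes of length $t$ by $\alpha(t)$, $\beta(t)$.

We will define successive quotients $G(i)$, $i\ge0$, of the free
group on $a,b$ which satisfy the following conditions with
$\delta=\delta_i$.

\begin{enumerate}
\item[(A1)] $G(i)$ is torsion-free and its Cayley graph is
$\delta$-hyperbolic.

\item[(A2)] If two elements move both ends of a geodesic segment of
length at least $C\delta$ by at most $\kappa\delta$, then they
commute.

\item[(A3)] If $s(x,y)>K\delta/M$, then
$\max(\|x\|,\|y\|,\|xy\|)\ge c\,s(x,y)$.

\item[(A4)] There is a homomorphism $G(i)\to\mathbb Z$ which sends
$a$ and $b$ to $1$, and $d(\alpha(t),\beta(t))\ge100^{-i}t$ for all
$t$.
\end{enumerate}

The first part of (A4) implies that positive words are geodesic.

Let $G(0)$ be the free group. Conditions (A1) and (A4) are clear. In
the situation of (A2), the commutator of the two elements fixes a
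vertex of the tree and so is trivial. Condition (A3) follows from
(H4), because $\|g\|\ge1$ for $g\ne1$.

Suppose that $H=G(i)$ satisfies (A1)--(A4), and put
$$
\delta=\delta_i, \qquad L=2knD\delta .
$$
A pair $(A,T)$ of noncommuting elements of $H$ is called {\em
admissible} if
\begin{enumerate}
\item[(B1)] $D\delta\le\|A\|\le(D+4K)\delta$;
\item[(B2)] a generator of $E(A)$ has stable length at most
$2K\delta$;
\item[(B3)] $T$ moves a vertex of an axis of $A$ by at most
$10K\delta$.
\end{enumerate}
A conjugate of an admissible pair is admissible.

By (A4), the rays $\alpha$, $\beta$ are geodesic and have distinct
limit points. Join these points by a geodesic line $\ell$. Choose a
vertex $o$ which divides $\ell$ into two rays lying in the
$O(\delta)$-neighborhoods of $\alpha$ and $\beta$, respectively. Let
$\tau$ be the segment of $\ell$ of length $0.2L$ centered at $o$. A
nontrivial element of $H$ is called {\em exceptional} if one of its
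axes overlaps $\tau$ by at least $0.15L$.

Let $\R_i$ be the set of all elements $w(A,T)^{\pm1}$, where $(A,T)$
is admissible, which are not conjugate to an exceptional element.
This set is closed under conjugation and inversion. We define
$$
G(i+1)=G(i)/\la\R_i\ra .
$$
In the next section we show that $G(i+1)$ again satisfies
(A1)--(A4). The group $\GG$ is the direct limit of the groups $G(i)$.

\section{Proof of Theorem}

In Lemmas \ref{L1}--\ref{L9}, we assume that $H=G(i)$ satisfies
(A1)--(A4) and keep the above notation. We write $\R=\R_i$,
$\N=\la\R\ra$ and $\bar H=H/\N=G(i+1)$. The Cayley graph of $\bar H$
is denoted by $\bar\Gamma$, and
$\bar\delta=\delta_{i+1}=\kappa L$. Note that $K\delta$ is much
smaller than $\lambda L$.

\begin{lemma}\label{L1}
Let $g,h\in H$ be noncommuting elements and $\theta\ge\delta$. If $g$
and $h$ move both ends of a geodesic segment by at most $\theta$,
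then its length is at most $C\delta+O(\theta)$. In particular, axes
of $g$ and $h$ overlap by at most $C\delta+O(\|g\|+\|h\|+\delta)$.
\end{lemma}

\begin{proof}
Outside end portions of length $O(\theta)$, each of $g,h$ shifts the
segment along itself by a fixed amount $O(\theta)$, with an error
$O(\delta)$. Put $f=[g,h]\ne1$. For $f$, $gfg^{-1}$ and $hfh^{-1}$,
the shifts cancel. Hence, outside larger end portions of length
$O(\theta)$, these three elements move the points of the segment by
$O(\delta)$, and so by at most $\kappa\delta$.

If the remaining part has length at least $C\delta$, then the three
elements commute by (A2). Then $g,h\in E(f)$ by (H1), a
contradiction. The last claim follows from the first one and (H1).
\end{proof}

\begin{lemma}\label{L2}
Let $(A,T)$, $(A',T')$ be admissible pairs, $r=w(A,T)$ and
$r'=w(A',T')$.
\begin{enumerate}
\item[(a)] $(1-\lambda)L\le\|r\|\le(1+\lambda)L$.
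\item[(b)] If axes of $r$ and $r'$ overlap by at least $\lambda L$,
then $r=r'$ and the two pairs are conjugate by a power of $r$.
\item[(c)] $E(r)=\la r\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The word $w$ is a product of $2k$ blocks $x^{\pm n_l}y^{\pm1}$.
Let $P_j$ be the value at $(A,T)$ of the product of the first $j$
blocks, extended to all $j\in\mathbb Z$ by $P_{j+2k}=rP_j$. Let $z$
be the vertex given by (B3), and put
$$
z_j=P_jz, \qquad E_j=P_jE(A)P_j^{-1} .
$$
We call $[z_j,z_{j+1}]$ a {\em link} of $r$ and $E_j$ the subgroup of
this link. The link is $O(K\delta)$-close to a segment of an axis of
a generator of $E_j$. Its length is $n_l\|A\|+O(K\delta)$, where
$n_l$ is the exponent of the corresponding block. This differs from
$nD\delta$ by less than one percent.

Since $T\notin E(A)$, we have $E_j\ne E_{j+1}$. By (B2) and Lemma
\ref{L1}, $(z_{j-1}|z_{j+1})_{z_j}=O(K\delta)$. By (H3), an axis of
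$r$ follows the links at distance $O(K\delta)$, and
$\|r\|=2kn\|A\|+O(kK\delta)$. Now (a) follows from (B1).

(b) By (B2) and Lemma \ref{L1}, a link of $r$ and a link of $r'$ with
different subgroups run together for a length $O(K\delta)$ only.
Consecutive links of the same element have different subgroups.
Hence, inside the overlap, the ends of the links of $r$ and $r'$
coincide up to $O(K\delta)$, and corresponding links have equal
subgroups. Since $\lambda k$ is large, there are 30 consecutive pairs
of such links.

Read the periodic word $\cdots www\cdots$ along these links, forward
for $r$ and, as the direction of the overlap requires, forward or
backward for $r'$. Each reading passes at most once between a copy of
$u^{\pm1}$ and a copy of $v^{\mp1}$. Therefore, we can find five
consecutive links for which the word read between the first and the
last $x$-syllables is, in both readings, a subword of $u^{\pm1}$ or
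$v^{\pm1}$. For $r$, this subword is
\begin{equation}\label{sub}
y^{\sigma}x^{\sigma m_1}y^{\sigma}x^{\sigma m_2}y^{\sigma}
x^{\sigma m_3}y^{\sigma}, \qquad
(m_1,m_2,m_3)=(n_{l-\sigma},n_l,n_{l+\sigma}),
\end{equation}
where $\sigma=\pm1$. By the choice of the exponents,
\begin{equation}\label{ratio}
\frac{m_3-m_2}{m_2-m_1}=\Bigl(\frac{2l+1}{2l-1}\Bigr)^{\sigma}.
\end{equation}

Let $P$ be the value at $(A,T)$ of the part of the periodic word from
the origin to the place where \eqref{sub} starts. Put
$X=PA^\sigma P^{-1}$, $Y=PT^\sigma P^{-1}$ and $E=E(X)$. The
subgroups of the five links are the conjugates of $E$ by
$$
1,\quad Y,\quad YX^{m_1}Y,\quad YX^{m_1}YX^{m_2}Y,\quad
YX^{m_1}YX^{m_2}YX^{m_3}Y .
$$
We use the same notation with primes for $r'$ and compare the
subgroups one at a time. Recall that $E$ is its own normalizer and
$E\cap YEY^{-1}=1$. The first comparison gives $E'=E$, and the second
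gives $Y'=Ye$ for some $e\in E$. The third gives
$e(X')^{m'_1}YE=X^{m_1}YE$, whence $e(X')^{m'_1}=X^{m_1}$. The last
two are treated in the same way, so that
\begin{equation}\label{eq}
e(X')^{m'_j}=X^{m_j}, \qquad j=1,2,3 .
\end{equation}

The elements $X$, $X'$ of the infinite cyclic group $E$ are
nontrivial. Hence, by \eqref{eq}, the ratios \eqref{ratio} for $r$
and $r'$ are equal, and so $l=l'$ and $\sigma=\sigma'$. In a forward
reading, $\sigma=1$ exactly when $l\le k$, and in a backward reading
the opposite holds. Thus, both readings are forward and the two
subwords start at the same place of $w$. Now \eqref{eq} yields $X'=X$
and $e=1$. We conclude that
$$
P(A,T)P^{-1}=P'(A',T')(P')^{-1} .
$$

Denote this pair by $(A_0,T_0)$. There are a prefix $W$ of $w$ and
integers $j,j'$ such that $P=r^jW(A,T)$ and $P'=(r')^{j'}W(A',T')$.
Both $r$ and $r'$ are equal to the value of $W^{-1}wW$ at
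$(A_0,T_0)$, so $r=r'$. Moreover, $W(A_0,T_0)=Pr^{-j}=P'r^{-j'}$,
whence $(P')^{-1}P=r^{j-j'}$.

(c) Let $g\in E(r)$. Applying (b) to $(A,T)$ and its conjugate by
$g$, we see that some element $r^jg$ commutes with both $A$ and $T$.
By (H1), this element is trivial.
\end{proof}

In view of (H1), Lemma \ref{L2} has the following consequence.
\begin{enumerate}
\item[$(*)$] If axes of $r,r'\in\R$ overlap by at least $\lambda L$,
then $r'=r^{\pm1}$. If, in addition, $r'=grg^{-1}$, then
$g\in\la r\ra$, and so either $g=1$ or $\|g\|\ge(1-\lambda)L$.
\end{enumerate}

Next we recall the small cancellation theorem that we need. Let $\W$
be a finite set of words closed under cyclic shifts and inversion. It
satisfies the condition $C(\e,\mu,\rho)$ over $H$ if its words are
geodesic in $H$, have length at least $\rho$, and have the following
property. If $U$, $U'$ are prefixes of $R,R'\in\W$ and, in $H$, we
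have $U'=YUZ$ and $YRY^{-1}\ne R'$, where $|Y|,|Z|\le\e$, then
$|U|<\mu|R|$.

The following statement is proved, with explicit constants, in
\cite[Sect.~4]{OOS09} (see also \cite[Sect.~6]{O93}). Part (b) is the
Greendlinger lemma, stated in terms of paths.

\begin{Prop}
There are an absolute constant $\kappa_0$ and a function
$\rho_0(\mu)$, independent of $H$, with the following property.
Suppose that $\W$ satisfies $C(\e,\mu,\rho)$ over $H$, where
$\e=\kappa_0\delta$, $\mu\le0.01$ and $\rho\ge\rho_0(\mu)\delta$. Let
$\Gamma_1$ be the Cayley graph of the quotient of $H$ by the normal
closure of $\W$.
\begin{enumerate}
\item[(a)] $\Gamma_1$ is hyperbolic with constant
$\kappa_0\max_{R\in\W}|R|$.
\item[(b)] Let $p_1\dots p_t$, $t\le4$, be a closed path in
$\Gamma_1$ whose label is nontrivial in $H$, and let the label of
each $p_j$ be geodesic in $H$. Then some closed path, labeled by a
word $R\in\W$, contains nonoverlapping arcs $\sigma_1,\dots,\sigma_t$
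in this cyclic order $($some may be absent$)$ of total length greater
than $(1-\kappa_0\mu)|R|$, each $\sigma_j$ being contiguous to a
subpath $q_j$ of $p_j$. This means that the corresponding ends of
$\sigma_j$ and $q_j$ are joined by paths of length at most $\e$ and
the label of the resulting quadrangle is trivial in $H$.
\end{enumerate}
\end{Prop}

From now on, $\W$ consists of all shortest words representing the
conjugacy classes contained in $\R$. By Lemma \ref{L2} and (H2),
these words have length $L+O(\lambda L)$. A line labeled by the
powers of $R\in\W$ is a local geodesic. By (H3), it is
$O(\delta)$-close to an axis of the corresponding element of $\R$.

By a {\em cell} we mean an $\N$-conjugacy class of sets
$\{r,r^{-1}\}$, $r\in\R$. The group $\bar H$ acts on cells by
conjugation, and every closed path of $\bar\Gamma$ labeled by a word
of $\W$ determines a cell. Let $p$ be a path of $\bar\Gamma$ whose
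label is geodesic in $H$. We say that $p$ {\em meets a cell in length
$l$} if a lift of $p$ to $\Gamma$ overlaps an axis of an element of
this cell by at least $l$. This does not depend on the lift. In part
(b) of the Proposition, $|q_j|=|\sigma_j|+O(\delta)$, and $p_j$ meets
the cell of the closed path in length $|\sigma_j|-O(\delta)$.

\begin{lemma}\label{L3}
The Proposition applies to $\W$ with $\mu=2\lambda$, and $\bar\Gamma$
is $\bar\delta$-hyperbolic. The action of $\bar H$ on cells is free.
A geodesic of $\bar\Gamma$ meets no cell in length $0.51L$. If its
length is $l\ge L$, then it meets $O(l/L)$ cells in length $0.04L$.
\end{lemma}

\begin{proof}
Suppose that $U'=YUZ$ as in the definition of $C(\e,\mu,\rho)$ and
$|U|\ge2\lambda|R|$. Then axes of $YRY^{-1}$ and $R'$ overlap, in the
same direction, by at least $\lambda L$. By $(*)$, $YRY^{-1}=R'$.
Since $L\ge D\delta$, the words of $\W$ are long enough, and the
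first claim follows.

If the image of $g\in H$ fixes the cell of $r$, then an element of
$\N g$ normalizes $E(r)=\la r\ra$. Hence, $g\in\N$.

Suppose that a subpath of a geodesic of $\bar\Gamma$ has length
$l\le0.51L$ and its lift is $O(\delta)$-close to an axis of $r\in\R$.
Applying $r^{\pm1}$ to one end of the lift, we see that
$l\le\|r\|-l+O(\delta)$. Thus, $l\le L/2+O(\lambda L)$, which proves
the third claim.

Finally, by $(*)$, the portions of a fixed lift which run along
distinct cells have intersections of length at most
$\lambda L+O(\delta)$. This gives the last claim.
\end{proof}

Consequently, when we apply part (b) of the Proposition, the arcs
cover all of the closed path except for a length $O(\lambda L)$. An
arc contiguous to a geodesic of $\bar\Gamma$ has length at most
$0.52L$.

\begin{lemma}\label{L4}
Let $p$ be a geodesic segment of $\Gamma$ which overlaps every axis
of every $r\in\R$ by at most $0.9L$. Then the images of its ends in
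$\bar\Gamma$ are at distance at least $|p|/100$.
\end{lemma}

\begin{proof}
We argue by induction on $|p|$. Let $q$ be a geodesic of $\bar\Gamma$
joining the images of the ends of $p$. If the labels of $p$ and $q$
are equal in $H$, then $|p|=|q|$.

Otherwise, apply the Proposition to the bigon formed by $q$ and the
image of $p$. The arc contiguous to $p$ has length at most
$0.9L+O(\delta)$, and the other one has length at most $0.52L$.
Hence, both arcs are present, and we get factorizations $p=p'p_0p''$
and $q=q'q_0q''$ with $0<|p_0|\le L$ and $|q_0|\ge0.08L$. The
corresponding ends of $q_0$ and of the image of $p_0$ are
$O(\lambda L)$-close. The induction hypothesis for $p'$ and $p''$
gives
$$
|p|\le100\bigl(|q'|+|q''|+O(\lambda L)\bigr)+L\le100|q| . \qedhere
$$
\end{proof}

In particular, let $g\in H$ be a nontrivial element with image
$\bar g\in\bar H$. If an axis of $g$ overlaps all axes of elements of
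$\R$ by at most $0.9L$, then
\begin{equation}\label{st}
\|\bar g\|\ge\|g\|/100 .
\end{equation}

\begin{lemma}\label{L5}
Inequality \eqref{st} holds whenever $\|g\|\le0.7L$. The group
$\bar H$ is torsion-free, and every $x\in\bar H$ has a conjugate of
length at most $100\|x\|+O(\delta)$.
\end{lemma}

\begin{proof}
Let $g\ne1$ and $\|g\|\le0.7L$. Suppose that an axis of $g$ overlaps
an axis of $r\in\R$ by more than $0.9L$. Then axes of $r$ and
$grg^{-1}$ overlap by at least $0.2L-O(\delta)$, contrary to $(*)$.
Hence, \eqref{st} holds.

Now let $x\ne1$, and let $g\in H$ be given by a shortest word which
represents a conjugate of $x$. We claim that \eqref{st} holds for
$g$, and we may assume that $\|g\|>0.7L$. Consider the line in
$\Gamma$ labeled by the powers of this word. Its subpaths of length
at most $|g|$ project to geodesics of $\bar\Gamma$. By (H3), the line
is $O(\delta)$-close to an axis of $g$. By Lemma \ref{L3}, no subpath
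of length $0.6L$ runs along an axis of an element of $\R$. This
proves the claim.

Therefore, $\|x\|\ge\|g\|/100>0$. Moreover,
$|g|\le\|g\|+O(\delta)$ by (H2).
\end{proof}

Lemmas \ref{L3} and \ref{L5} show that $\bar H$ satisfies (A1).

\begin{lemma}\label{L6}
The group $\bar H$ satisfies {\rm(A3)}.
\end{lemma}

\begin{proof}
Let $x,y\in\bar H$ and $s=s(x,y)>K\bar\delta/M=K\delta$. Suppose that
$\|x\|$, $\|y\|$, $\|xy\|$ are all less than $cs$. By (H4) for
$\bar H$, we have $s=O(L)$.

By Lemma \ref{L5}, each of $x$, $y$ moves some vertex of $\bar\Gamma$
by at most $\lambda s$. Take a shortest path from the set of such
vertices for $x$ to the set of such vertices for $y$. Let $\gamma$ be
its lift to $\Gamma$, with ends $z_0$, $z_1$. Looking at a middle
vertex of the path, we get $s\le\lambda s+|\gamma|+1$, so
$|\gamma|\ge s/2$.

Choose preimages $X,Y\in H$ of $x,y$ such that
$d(z_0,Xz_0)\le\lambda s$ and $d(z_1,Yz_1)\le\lambda s$. Since
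$\lambda s\le0.7L$, Lemma \ref{L5} gives
$\|X\|,\|Y\|\le100cs=\lambda s/10$. By (H2) and the minimality of
$|\gamma|$,
\begin{equation}\label{far}
d(z_1,Xz_1)\ge2|\gamma|-2, \qquad d(z_0,Yz_0)\ge2|\gamma|-2 .
\end{equation}

Put $f=YX$ and define $z_j$, $j\in\mathbb Z$, by $z_{j+2}=fz_j$. The
segments $[z_0,z_1]$, $[z_1,z_2]$, $[z_2,z_3], \dots$ are
$O(\lambda s)$-close to $\gamma$, $Y\gamma$, $YX\gamma,\dots$,
traversed in alternating directions. By \eqref{far},
$(z_{j-1}|z_{j+1})_{z_j}=O(\lambda s)$. By (H3), an axis of $f$
follows these segments at distance $O(\lambda s)$, and
$$
\|f\|=2|\gamma|+O(\lambda s)\ge s/2 .
$$

Since $\|yx\|=\|xy\|<cs$, inequality \eqref{st} fails for $f$. Hence,
$\|f\|>0.7L$, so that $|\gamma|\ge0.3L$. Also, an axis of $f$
overlaps an axis of some $r\in\R$ by more than $0.9L$. By Lemma
\ref{L3}, one translate of $\gamma$ accounts for at most $0.52L$ of
this overlap. Thus, some $z_j$ is $O(\lambda L)$-close to a point of
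the overlap which is at distance at least $0.1L$ from both its ends.

The two translates of $\gamma$ adjacent to $z_j$ have end portions of
length $0.09L$ which run along the axis of $r$. A conjugate $g$ of
$X$ or $Y$ takes one of these portions to the other. So axes of $r$
and $grg^{-1}$ overlap by at least $0.08L$. As $\|g\|\le0.7L$,
property $(*)$ gives $g=1$. This contradicts \eqref{far}.
\end{proof}

\begin{lemma}\label{L7}
Let $p$, $p'$ be geodesic segments of $\bar\Gamma$ of length at least
$30(\theta+L)$ whose corresponding ends are at distance at most
$\theta$. Then either $p$ and $p'$ both meet the same cell in length
$0.09L$, or they have lifts to $\Gamma$ whose corresponding ends are
at distance at most $21\theta$.
\end{lemma}

\begin{proof}
Let $p_-$, $p'_-$ be the initial vertices of $p$, $p'$. Choose
vertices $z\in p$, $z'\in p'$ that minimize
$$
\Phi(z,z')=d(z,z')+\tfrac1{10}\bigl(d(p_-,z)+d(p'_-,z')\bigr),
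$$
and join them by a geodesic $e_1$. The minimum is at most $\theta$.
So $|e_1|\le\theta$, and $z$, $z'$ are within $10\theta$ of $p_-$,
$p'_-$. Construct $e_2$ at the other ends in the same way. Consider
the quadrangle formed by $e_1$, $e_2$ and the parts of $p$, $p'$
between them. If its label is trivial in $H$, then the second
alternative holds.

Otherwise, apply the Proposition. The sides $e_1$, $e_2$ are at
distance at least $30L$ from each other, so we may assume that no arc
is contiguous to $e_2$. It suffices to show that the arcs contiguous
to $p$ and $p'$ both have length at least $0.1L$.

Suppose, for example, that the arc for $p'$ is shorter or absent.
Then the arcs for $e_1$ and $p$ have total length at least $0.89L$,
and each has length at least $0.37L$. They are contiguous to subpaths
of $e_1$ and $p$. Let $z_1\in e_1$ and $z_2\in p$ be the ends of
these subpaths which are farther from $z$. Then $d(z,z_2)\ge0.36L$.
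Going along the rest of the closed path, we get $d(z_1,z_2)\le0.13L$.
Hence,
$$
d(z_2,z')\le0.13L+d(z,z')-d(z,z_1)\le d(z,z')-d(z,z_2)+0.26L .
$$
It follows that
$\Phi(z_2,z')-\Phi(z,z')\le0.26L-0.9\,d(z,z_2)<0$, contrary to the
choice of $z$, $z'$.
\end{proof}

\begin{lemma}\label{L8}
The group $\bar H$ satisfies {\rm(A2)}.
\end{lemma}

\begin{proof}
Suppose that noncommuting elements $g,h\in\bar H$ move both ends of a
geodesic segment of length at least $C\bar\delta$ by at most
$\kappa\bar\delta$. Then they move all its points by $O(\bar\delta)$.
Let $p$ be a subsegment of length $C\bar\delta$, let $q$ be the
central subsegment of $p$ of length $3B\bar\delta$, and let $q_0$ be
the middle third of $q$.

First assume that $q_0$ meets no cell in length $0.05L$. By Lemma
\ref{L7}, applied to $q_0$, $gq_0$ and to $q_0$, $hq_0$, there are
preimages of $g$ and $h$ in $H$ which move both ends of a fixed lift
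of $q_0$ by $O(\bar\delta)$. These preimages do not commute. By Lemma
\ref{L1}, $B\bar\delta\le C\delta+O(\bar\delta)$. This is impossible,
since $C\delta\le\bar\delta$ and $B$ is large.

Now assume that $q_0$ meets a cell $\Pi$ in length $0.05L$. Put
$\nu=\lfloor C^{2/3}\rfloor$. By (H1) for $\bar H$, the $\nu^2$
elements $f=g^jh^l$, $0\le j,l<\nu$, are distinct. Each such $f$
moves the ends of $p$ by $O(\nu\bar\delta)$, which is much less than
the distance from $q$ to these ends. Hence, the ends of $fq$ are
$O(\bar\delta)$-close to the ends of a subsegment $p_f$ of $p$.

Apply Lemma \ref{L7} to $fq$ and $p_f$. In its second alternative, a
lift of $fq_0$ lies in the $O(\delta)$-neighborhood of a lift of
$p_f$, so $p$ meets $f\Pi$ in length $0.04L$. Thus, in either
alternative, $f$ takes a cell which $q$ meets in length $0.04L$ to a
cell which $p$ meets in length $0.04L$. By Lemma \ref{L3}, there are
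$O(BC)$ such pairs of cells, and each pair determines at most one
$f$. Therefore, $\nu^2=O(BC)$, which is false for $C\gg B$.
\end{proof}

\begin{lemma}\label{L9}
The group $\bar H$ satisfies {\rm(A4)}.
\end{lemma}

\begin{proof}
Since $\R$ lies in the commutator subgroup of $H$, the homomorphism
to $\mathbb Z$ factors through $\bar H$. In particular, $\alpha$ and
$\beta$ are geodesic in $\bar\Gamma$. By Lemma \ref{L3}, an axis of
$r\in\R$ overlaps each of the two rays into which $o$ divides $\ell$
by at most $0.52L$. If it overlapped $\ell$ by more than $0.8L$, it
would run along the whole of $\tau$, and $r$ would be exceptional.
This is excluded by the definition of $\R$.

A geodesic of $\Gamma$ from $\alpha(t)$ to $\beta(t)$ either has
length $O(\delta)$ or lies in the $O(\delta)$-neighborhood of $\ell$.
In both cases, Lemma \ref{L4} applies to it. Hence, the distance
between $\alpha(t)$ and $\beta(t)$ in $\bar\Gamma$ is at least
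$100^{-i-1}t$.
\end{proof}

{\em Proof of Theorem.} By Lemmas \ref{L3}, \ref{L5}, \ref{L6},
\ref{L8}, \ref{L9} and induction, all groups $G(i)$ are defined and
satisfy (A1)--(A4). Their direct limit $\GG$ is torsion-free. Put
$m_0=\lceil DM/(cK)\rceil+1$.

(a) Commuting elements satisfy all the relations in question. Let
$x,y\in\GG$ be noncommuting, and let $s=s(x,y)\ge1$ be computed in
$\GG$. After a conjugation, $x$ and $y$ are represented by words of
length at most $s$. Let $i\ge0$ be the least integer with
$s\le K\delta_i$, and put $\delta=\delta_i$. Then $s>K\delta/M$.

Regard the two words as elements $x,y$ of $G(i)$. They do not
commute. Also, $s(x,y)=s$ in $G(i)$, because the map $G(i)\to\GG$
does not increase distances. By (A3), one of the pairs
$(g,h)=(x,y)$, $(y,x)$, $(xy,x)$ satisfies
$$
cK\delta/M<cs\le\|g\|\le|g|\le2s\le2K\delta .
$$
For $j=\lceil\kappa\delta/\|g\|\rceil$, we have
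$\|g^j\|\ge\kappa\delta$ and $|g^j|\le2s+2\kappa\delta/c$. By (H2),
the vertex $1$ is within $3K\delta$ of an axis of $g$. As
$|h|\le K\delta$, the element $h$ moves a vertex of this axis by at
most $7K\delta$.

Let $m=\lceil D\delta/\|g\|\rceil$. Then $m+1\le m_0$, and both pairs
$(g^m,h)$ and $(g^{m+1},h)$ are admissible. Suppose that both
$w(g^m,h)$ and $w(g^{m+1},h)$ are conjugate to exceptional elements.
Two exceptional elements have axes that overlap by at least
$0.1L-O(\delta)$. Hence, by Lemma \ref{L2}, the two pairs are
conjugate. This is impossible, since $\|g^m\|\ne\|g^{m+1}\|$. Thus,
one of $w(g^m,h)$, $w(g^{m+1},h)$ belongs to $\R_i$ and is trivial in
$\GG$.

(b) Suppose that the subsemigroup generated by $a,b$ satisfies a
nontrivial identity. Substituting $xy^j$ for its $j$th variable, we
get a nontrivial identity in $x,y$. Its sides have equal length,
because $a$ has infinite order. After cancelling their common prefix
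and, if necessary, interchanging them, we obtain one of the
identities $U_j=V_j$. By \eqref{ab}, $a_j=b_j$ in $\GG$, and hence in
some $G(i)$. But $a_j=\alpha(t)$ and $b_j=\beta(t)$ for some $t>0$.
This contradicts (A4). \qed

\medskip

{\em Proof of Corollary.} The two sides of each of the $3m_0$
relations in part (a) of the Theorem are distinct positive words in
$x,y$ of equal length. Multiplying them on the right by powers of
$x$, we may assume that all of them have the same length $N\ge2$. Any
two distinct elements of an $N$-element set $X\subset\GG$ satisfy one
of these relations, so $|X^N|<N^N$.

None of the relations is an identity of $\GG$, and they cannot be
violated simultaneously. Hence, $\GG$ is not positively
discriminating. Property (a) is a first order sentence, so it holds
in every ultrapower of $\GG$ and excludes free noncyclic
subsemigroups there. Finally, by part (b), the two coordinate
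functions $\GG\times\GG\to\GG$ freely generate a free subsemigroup of
the Cartesian power $\GG^{\GG\times\GG}$. \qed

\begin{thebibliography}{99}

\bibitem{BM04} B. Bajorska and O. Macedo\'nska, {\em On positive law
problems in the class of locally graded groups}, Comm. Algebra {\bf
32} (2004), 1841--1846.

\bibitem{B81} G.M. Bergman, {\em Hyperidentities of groups and
semigroups}, Aequationes Math. {\bf 23} (1981), 50--65.

\bibitem{B97} M. Boffa, {\em Elimination of inverses in groups}, in:
Model theory of groups and automorphism groups, London Math. Soc.
Lecture Note Ser. {\bf 244}, Cambridge Univ. Press, 1997.

\bibitem{BF21} E. Breuillard and K. Fujiwara, {\em On the joint
spectral radius for isometries of non-positively curved spaces and
uniform growth}, Ann. Inst. Fourier {\bf 71} (2021), 317--391.

\bibitem{CDP90} M. Coornaert, T. Delzant and A. Papadopoulos, {\em
G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. {\bf
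1441}, Springer, 1990.

\bibitem{C14} R. Coulon, {\em On the geometry of Burnside quotients
of torsion free hyperbolic groups}, Internat. J. Algebra Comput. {\bf
24} (2014), 251--345.

\bibitem{DG08} T. Delzant and M. Gromov, {\em Courbure m\'esoscopique
et th\'eorie de la toute petite simplification}, J. Topol. {\bf 1}
(2008), 804--836.

\bibitem{IS05} S.V. Ivanov and A.M. Storozhev, {\em On identities in
groups of fractions of cancellative semigroups}, Proc. Amer. Math.
Soc. {\bf 133} (2005), 1873--1879.

\bibitem{LMR95} P. Longobardi, M. Maj and A.H. Rhemtulla, {\em Groups
with no free subsemigroups}, Trans. Amer. Math. Soc. {\bf 347}
(1995), 1419--1427.

\bibitem{M00} O. Macedo\'nska, {\em Collapsing groups and positive
laws}, Comm. Algebra {\bf 28} (2000), 3661--3666.

\bibitem{M07} O. Macedo\'nska, {\em Positively discriminating
groups}, in: Groups St Andrews 2005, Cambridge Univ. Press, 2007.

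\bibitem{M53} A.I. Mal'tsev, {\em Nilpotent semigroups}, Uchen. Zap.
Ivanov. Gos. Ped. Inst. {\bf 4} (1953), 107--111.

\bibitem{O93} A.Yu. Ol'shanskii, {\em On residualing homomorphisms
and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput.
{\bf 3} (1993), 365--409.

\bibitem{OOS09} A.Yu. Ol'shanskii, D.V. Osin and M.V. Sapir, {\em
Lacunary hyperbolic groups}, Geom. Topol. {\bf 13} (2009),
2051--2140.

\bibitem{OS96} A.Yu. Ol'shanskii and A. Storozhev, {\em A group
variety defined by a semigroup law}, J. Austral. Math. Soc. Ser. A
{\bf 60} (1996), 255--259.

\bibitem{R74} J.M. Rosenblatt, {\em Invariant measures and growth
conditions}, Trans. Amer. Math. Soc. {\bf 193} (1974), 33--53.

\bibitem{SS93} J.F. Semple and A. Shalev, {\em Combinatorial
conditions in residually finite groups, I}, J. Algebra {\bf 157}
(1993), 43--50.

\bibitem{S93} A. Shalev, {\em Combinatorial conditions in residually
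finite groups, II}, J. Algebra {\bf 157} (1993), 51--62.

\end{thebibliography}

\end{document}
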